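\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\F}{\mathscr F}
\newcommand{\Law}{\mathscr L}
\newcommand{\Pt}{\mathscr P_2}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\allowdisplaybreaks

\title{\bf A Short Proof of the Log-Harnack Inequality for Conditional
McKean-Vlasov SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang's log-Harnack inequality for non-degenerate conditional McKean-Vlasov
SDEs with multiplicative noise is deduced from one entropy estimate, which
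compares an exact and an approximate solution of a monotone SDE. The estimate
follows from the inequalities of Gronwall and Jensen under the original
probability, and Girsanov's theorem is needed only for shifts of bounded
energy. It replaces both couplings of the original proof. It also gives the
conditional propagation of chaos in relative entropy, with no use of a Harnack
inequality with power.
\end{abstract}

\section{Introduction}

A mean field particle system with a common noise is described, in the limit of
many particles, by an SDE whose coefficients depend on the conditional law of
the solution given that noise; see \cite{CD}. Huang \cite{H} proved the
log-Harnack inequality for two classes of such equations with non-degenerate
multiplicative noise. We give a short proof that covers both.

Write $\Pt$ for the probability measures on $\R^d$ with finite second moment,
$\W_2$ for the quadratic Wasserstein distance, and $\|\cdot\|$ for the
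Hilbert-Schmidt norm. We use the relative entropy through its variational
formula \cite[Lemma 1.4.3]{DE},
\begin{equation}\label{DV}
\Ent(\nu|\mu)=\sup\big\{\nu(g)-\log\mu(\e^g):\ g\text{ bounded and measurable}\big\}.
\end{equation}

The setting is that of \cite{H}. Fix $T>0$, and let
$(\Omega,\F,(\F_t),\PP)$ be the completed product of two filtered spaces
$(\Omega^i,\F^i,(\F^i_t),\PP^i)$, $i=0,1$. The common noise $B$ is a Brownian
motion on $\Omega^0$, with natural filtration $(\F_t^B)$. The private noise $W$
is a Brownian motion on $\Omega^1$. Initial values lie in
$L^2(\Omega^1,\F_0^1,\PP^1)$, and this space is rich enough to realize any
coupling of initial laws. We study
\begin{equation}\label{E0}
\dd X_t=b_t(X_t,\mu_t)\dd t+\sigma_t(X_t,\mu_t)\dd W_t
+\tilde\sigma_t(X_t,\mu_t)\dd B_t,\qquad \mu_t=\Law_{X_t|\F_t^B},
\end{equation}
where the coefficients are measurable and bounded on bounded subsets of
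$[0,T]\times\R^d\times\Pt$. Solutions are continuous and adapted, with
$\E\sup_{t\le T}|X_t|^2<\infty$ and $t\mapsto\mu_t$ continuous. Put
$P_t^*\mu_0=\Law_{X_t}$ and $P_tf(\mu_0)=\E f(X_t)$. The log-Harnack inequality
says that for all bounded measurable $f>0$,
\begin{equation}\label{LH}
P_t\log f(\nu_0)\le\log P_tf(\mu_0)+\frac ct\,\W_2(\mu_0,\nu_0)^2,
\qquad \mu_0,\nu_0\in\Pt,\ t\in(0,T].
\end{equation}
It follows from $\Ent(P_t^*\nu_0|P_t^*\mu_0)\le\frac ct\W_2(\mu_0,\nu_0)^2$ by
taking $g=\log(f+\varepsilon)$ in \eqref{DV} and letting
$\varepsilon\downarrow0$.

For classical SDEs with multiplicative noise, R\"ockner and Wang \cite{RW}
obtained this inequality from a gradient estimate for the semigroup. Wang
\cite{W11} obtained it by adding a singular drift to the coupling by change of
measure of \cite{ATW}, and Altschuler and Chewi \cite{AC1} by time
discretization. Huang \cite{H} adapts Wang's coupling separately to the cases
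$\tilde\sigma=\tilde\sigma_t(x)$ and $\tilde\sigma=\tilde\sigma_t(\mu)$. Each
time, the coupling is estimated under localized changes of measure, the
densities are shown to be uniformly integrable, and the law of the coupled
process is identified under the limiting measure. The propagation of chaos in
\cite{H} takes a third change of measure, a truncation of the drift, a Harnack
inequality with power, and an entropy inequality of Ren and Wang \cite{RenW}.
Later uses of these methods include \cite{H2,HM}.

We fix one of the two equations and regard the solution of the other as an
approximate solution $V$ of it. A process $Z$ is steered onto $V$ by the drift
$v_s=(V_s-Z_s)/(t-s)$. The key step is to differentiate $v$ itself. The two
terms $\pm v_s\dd s/(t-s)$ cancel, as they do for a Brownian bridge, and what
remains is the usual stability computation for a monotone SDE. This gives Lemma
\ref{KEY}. Every expectation in its proof is taken under $\PP$, so there is no
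uniform integrability to check, no limiting measure, and no McKean-Vlasov
equation to identify under a new probability. Each theorem then follows by
choosing $V$.

The ingredients have earlier sources. A drift of this singular type is due to
Wang \cite{W11}. The bound of entropy by the energy of a drift goes back to
F\"ollmer \cite{Fo}, and is the easy half of the Bou\'e-Dupuis formula
\cite{BD,Le}; we include its proof. Steering onto a process with different
dynamics is the shifted Girsanov technique of Altschuler and Chewi \cite{AC3}.
Lemma \ref{KEY} resembles their discrete-time local error bound, which however
takes a one-step entropy-cost inequality as a hypothesis. In Case 2, the device
of subtracting the common noise integral and using its terminal value comes from
\cite{HW,H}. Our contribution is Lemma \ref{KEY}, which allows an error in the
diffusion coefficient, together with its direct proof and the three reductions
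to it.

We now record the standard facts that will be used.

\begin{defn}
Let
\[
F(x,\dd s)=a_s(x)\dd s+\Sigma_s(x)\dd W_s+\tilde\Sigma_s(x)\dd B_s,\qquad x\in\R^m,
\]
have progressively measurable coefficients, continuous in $x$, such that
$\sup_{|x|\le R}(|a_s|+\|\Sigma_s\|^2+\|\tilde\Sigma_s\|^2)(x)$ is a.s.\
integrable in $s$ for every $R$. For $L\ge0$, we call $F$ \emph{$L$-monotone} if
\begin{equation}\label{M}
\langle a_s(x)-a_s(y),x-y\rangle+\|\Sigma_s(x)-\Sigma_s(y)\|^2
+\|\tilde\Sigma_s(x)-\tilde\Sigma_s(y)\|^2\le L|x-y|^2 .
\end{equation}
We call $F$ \emph{$B$-adapted} if its coefficients are Borel functions of
$(s,x,B_{\cdot\wedge s})$.
\end{defn}

\begin{enumerate}
\item[(F1)] If $F$ is $L$-monotone, then $\dd X_s=F(X_s,\dd s)$ has a solution
from every $\F_0$-measurable initial value, pathwise unique up to any stopping
time \cite[Theorem 3.1.1]{PR}. If $F$ is also $B$-adapted, then $X$ is an
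adapted function of $(X_0,W,B)$, and the law of $(X,B)$ is determined by that of
$X_0$, whatever the probability space. This is the Yamada-Watanabe theorem
\cite[Theorem IX.1.7]{RY} for the pair $(X,B)$.

\item[(F2)] For random vectors $U,U'$, the chain rule for entropy
\cite[Theorem C.3.1]{DE} and \eqref{DV} give
\[
\E\,\Ent(\Law_{U|\F_t^B}|\Law_{U'|\F_t^B})
=\Ent(\Law_{(U,B_{[0,t]})}|\Law_{(U',B_{[0,t]})})\ge\Ent(\Law_U|\Law_{U'}).
\]

\item[(F3)] One may \emph{freeze} $\omega^0\in\Omega^0$. For $\PP^0$-a.e.\
$\omega^0$, the conditional law given $\F_t^B$ of a function of
$(B_{[0,t]},\omega^1)$ is its law under $\PP^1$. Likewise, an It\^o integral in
$W$ equals the It\^o integral on $\Omega^1$ of the frozen integrand. Both
statements follow from Fubini's theorem, the second after approximation by
simple integrands.
\end{enumerate}

All the equations below satisfy the following condition.

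\begin{enumerate}
\item[\bf(H)] Each $b_t$ is continuous in $x$, and for some constant $K_0$,
\begin{gather*}
\langle b_t(x,\mu)-b_t(y,\mu),x-y\rangle\le K_0|x-y|^2,\\
|b_t(x,\mu)-b_t(x,\nu)|\le K_0\W_2(\mu,\nu),\\
\|(\sigma_t,\tilde\sigma_t)(x,\mu)-(\sigma_t,\tilde\sigma_t)(y,\nu)\|
\le K_0\big(|x-y|+\W_2(\mu,\nu)\big).
\end{gather*}
\end{enumerate}
Constants $c,C$ may change from line to line. They depend only on $T$ and the
constants in the assumptions. The next lemma is the usual fixed point argument
(compare \cite[Section 2.1]{CD}), included for completeness.

\begin{lem}\label{WP}
Assume {\bf(H)}. Then \eqref{E0} is well-posed, and the process $(\mu_t)$
depends on $X_0$ only through its law $\mu_0$. If $(\nu_t)$ corresponds to the
initial law $\nu_0$, then
\begin{equation}\label{ST}
\E\,\W_2(\mu_s,\nu_s)^2\le C\,\W_2(\mu_0,\nu_0)^2,\qquad s\in[0,T].
\end{equation}
\end{lem}

\begin{proof}
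Consider the $(\F_s^B)$-predictable $\Pt$-valued processes $\gamma$ with
$\E\int_0^T\gamma_s(|\cdot|^2)\dd s<\infty$. They form a complete space for the
metric $(\int_0^T\e^{-\theta s}\E\W_2(\gamma_s,\gamma'_s)^2\dd s)^{1/2}$. By
(F1), equation \eqref{E0} with $\gamma$ in place of $\mu$ has a solution
$X^{\xi,\gamma}$ starting from $\xi$. It\^o's formula, with the inequalities of
Burkholder-Davis-Gundy and Gronwall, gives
$\E\sup_s|X_s^{\xi,\gamma}|^2<\infty$. Hence
$\Gamma^\xi_s(\gamma):=\Law_{X_s^{\xi,\gamma}|\F_s^B}$ is continuous in $s$, by
(F3) and dominated convergence. It\^o's formula and Gronwall's inequality also
give
\begin{align*}
\E\,\W_2\big(\Gamma_s^\xi(\gamma),\Gamma_s^{\xi'}(\gamma')\big)^2
&\le\E|X_s^{\xi,\gamma}-X_s^{\xi',\gamma'}|^2\\
&\le C\,\E|\xi-\xi'|^2+C\int_0^s\E\,\W_2(\gamma_r,\gamma_r')^2\dd r.
\end{align*}
So $\Gamma^\xi$ is a contraction when $\theta>C$, which proves well-posedness.
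By (F1), $\Gamma^\xi$ and its fixed point depend only on $\Law_\xi$. For
\eqref{ST}, apply Gronwall's inequality to the display with $\gamma=\mu$,
$\gamma'=\nu$ and $(\xi,\xi')$ optimally coupled.
\end{proof}

Section 2.1 proves the entropy estimate. Section 2.2 deduces the log-Harnack
inequalities \cite[Theorems 2.1 and 2.2]{H}, and Section 2.3 treats the
conditional propagation of chaos. We do not revisit the extension in
\cite[Section 3]{H} to Hamiltonian systems, where the noise is additive and the
coupling is already explicit.

\section{Non-degenerate case}

\subsection{An entropy estimate}

\begin{lem}\label{KEY}
Let $F$ be $L$-monotone and $B$-adapted, with $\Sigma\Sigma^*\ge\lambda>0$. Fix
$t\in(0,T]$, and let $X,V$ be continuous adapted processes on $[0,t]$ with
\[
\dd X_s=F(X_s,\dd s),\qquad \dd V_s=F(V_s,\dd s)+p_s\dd s+q_s\dd W_s
\]
for some progressively measurable $p,q$. Then
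\begin{equation}\label{EN}
\begin{split}
&\E\,\Ent(\Law_{V_t|\F_t^B}|\Law_{X_t|\F_t^B})\\
&\qquad\le\frac{\e^{2Lt}}\lambda\,\E\bigg\{\frac{|V_0-X_0|^2}t
+\int_0^t\Big(|p_s|^2+\frac{2\|q_s\|^2}{t-s}\Big)\dd s\bigg\}.
\end{split}
\end{equation}
The noise $B$ may be absent, in which case the left side is
$\Ent(\Law_{V_t}|\Law_{X_t})$.
\end{lem}

\begin{proof}
Let $I$ be the right side of \eqref{EN}. We may assume $I<\infty$.

{\bf(Step (i))} We construct a drift of finite energy. Let $Z$ solve
\[
\dd Z_s=F(Z_s,\dd s)+(p_s+v_s)\dd s,\qquad v_s:=\frac{V_s-Z_s}{t-s},\qquad Z_0=X_0 .
\]
The added drift preserves \eqref{M}, so (F1), applied on each $[0,r]$ with
$r<t$, defines $Z$ on $[0,t)$. Differentiating $(t-s)v_s=V_s-Z_s$, we find
$-v_s\dd s$ on both sides, and hence
\[
(t-s)\,\dd v_s=F(V_s,\dd s)-F(Z_s,\dd s)+q_s\dd W_s .
\]
By It\^o's formula and \eqref{M}, there is a local martingale $M$ such that
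\[
\dd|v_s|^2\le\frac{2L|V_s-Z_s|^2+2\|q_s\|^2}{(t-s)^2}\dd s+\dd M_s
=\Big(2L|v_s|^2+\frac{2\|q_s\|^2}{(t-s)^2}\Big)\dd s+\dd M_s .
\]
Multiplying by $\e^{-2Ls}$, localizing and using Fatou's lemma, we get
\[
\E|v_s|^2\le\e^{2Lt}\,\E\bigg\{\frac{|V_0-X_0|^2}{t^2}
+\int_0^s\frac{2\|q_r\|^2}{(t-r)^2}\dd r\bigg\},\qquad s<t.
\]
Put $u_s=[\Sigma_s^*(\Sigma_s\Sigma_s^*)^{-1}](Z_s)(p_s+v_s)$. Then $Z$ solves
the equation of $X$ with $W+\int_0^\cdot u_s\dd s$ in place of $W$. Integrating
the last bound over $s\in[0,t)$ gives
\begin{equation}\label{EG}
\frac12\,\E\int_0^t|u_s|^2\dd s
\le\frac1\lambda\,\E\int_0^t\big(|p_s|^2+|v_s|^2\big)\dd s\le I .
\end{equation}

{\bf(Step (ii))} We bound the entropy by this energy. Let
$\tau_n=t\wedge\inf\{s:\int_0^s|u_r|^2\dd r\ge n\}$, so that
$\PP(\tau_n=t)\to1$. Set
\[
W^n_s=W_s+\int_0^{s\wedge\tau_n}u_r\dd r,\qquad
R_n=\exp\Big(-\int_0^{\tau_n}\langle u_r,\dd W_r\rangle
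-\frac12\int_0^{\tau_n}|u_r|^2\dd r\Big),
\]
and let $X^n$ solve the equation of $X$ on $[0,t]$, started at $X_0$ and driven
by $(W^n,B)$. Novikov's condition holds, so $(W^n,B)$ is a Brownian motion under
$R_n\PP$. This measure is equivalent to $\PP$ and agrees with it on $\F_0$. By
(F1), the law of $(X^n,B)$ under $R_n\PP$ is that of $(X,B)$ under $\PP$. For
bounded measurable $g$, Jensen's inequality and \eqref{EG} therefore give
\begin{align*}
\log\E\,\e^{g(X_t,B_{[0,t]})}
&=\log\E\big[R_n\e^{g(X_t^n,B_{[0,t]})}\big]\\
&\ge\E\,g(X_t^n,B_{[0,t]})+\E\log R_n\ \ge\ \E\,g(X_t^n,B_{[0,t]})-I .
\end{align*}
On $\{\tau_n=t\}$, pathwise uniqueness gives $X^n=Z$ on $[0,t)$, so that
\[
\int_0^t\frac{|V_s-X_s^n|^2}{(t-s)^2}\dd s=\int_0^t|v_s|^2\dd s<\infty\quad\text{a.s.}
\]
As $V-X^n$ is continuous at $t$, this forces $X_t^n=V_t$ on that event. Thus
$\E\,g(X_t^n,B_{[0,t]})\to\E\,g(V_t,B_{[0,t]})$, and \eqref{EN} follows from
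\eqref{DV} and (F2).
\end{proof}

\subsection{Log-Harnack inequality}

Here $\sigma_t(x,\mu)=\sigma_t(x)$. Given $\mu_0,\nu_0\in\Pt$, let $X$ and $Y$
solve \eqref{E0} with these initial laws, and let $\mu_t$ and $\nu_t$ be their
conditional laws. In both cases we prove
\begin{equation}\label{CE}
\E\,\Ent(\nu_t|\mu_t)\le\frac ct\,\W_2(\mu_0,\nu_0)^2,
\qquad \mu_0,\nu_0\in\Pt,\ t\in(0,T].
\end{equation}
By (F2) the left side dominates $\Ent(P_t^*\nu_0|P_t^*\mu_0)$, so \eqref{CE}
implies \eqref{LH}. By Lemma \ref{WP} we are free to choose the initial values,
and we take $\E|Y_0-X_0|^2=\W_2(\mu_0,\nu_0)^2$.

\subsubsection{Case 1: $\tilde\sigma_t(x,\mu)=\tilde\sigma_t(x)$}

\begin{enumerate}
\item[\bf(A)] Each $b_t$ is continuous, and for some $\lambda>0$ and
$K,\tilde K\ge0$,
\begin{gather*}
\sigma_t\sigma_t^*\ge\lambda,\qquad \|\sigma_t(x)-\sigma_t(y)\|^2\le K|x-y|^2,\\
\langle b_t(x,\mu)-b_t(y,\nu),x-y\rangle\le K|x-y|\big(|x-y|+\W_2(\mu,\nu)\big),\\
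\|\tilde\sigma_t(x)-\tilde\sigma_t(y)\|^2\le\tilde K|x-y|^2 .
\end{gather*}
\end{enumerate}

\begin{thm}\label{T1}
Under {\bf(A)}, inequalities \eqref{CE} and \eqref{LH} hold for some $c>0$.
\end{thm}

\begin{proof}
In the condition on $b$, take $y=x-\varepsilon z$ with $|z|=1$, divide by
$\varepsilon$, and let $\varepsilon\downarrow0$. This gives
$|b_t(x,\mu)-b_t(x,\nu)|\le K\W_2(\mu,\nu)$, so {\bf(H)} holds. Apply Lemma
\ref{KEY} to
\[
F(x,\dd s)=b_s(x,\mu_s)\dd s+\sigma_s(x)\dd W_s+\tilde\sigma_s(x)\dd B_s,\qquad V=Y .
\]
Here $L=2K+\tilde K$, $p_s=b_s(Y_s,\nu_s)-b_s(Y_s,\mu_s)$ and $q=0$. Therefore
\[
\E\,\Ent(\nu_t|\mu_t)\le\frac{\e^{2Lt}}\lambda
\bigg\{\frac{\W_2(\mu_0,\nu_0)^2}t+K^2\int_0^t\E\,\W_2(\mu_s,\nu_s)^2\dd s\bigg\},
\]
and \eqref{ST} gives \eqref{CE}.
\end{proof}

\subsubsection{Case 2: $\tilde\sigma_t(x,\mu)=\tilde\sigma_t(\mu)$}

\begin{enumerate}
\item[\bf(B)] For some $\lambda>0$ and $K,\tilde K\ge0$,
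\begin{gather*}
\sigma_t\sigma_t^*\ge\lambda,\qquad \|\sigma_t(x)-\sigma_t(y)\|^2\le K|x-y|^2,\\
|b_t(x,\mu)-b_t(y,\nu)|\le K\big(|x-y|+\W_2(\mu,\nu)\big),\\
\|\tilde\sigma_t(\mu)-\tilde\sigma_t(\nu)\|^2\le\tilde K\,\W_2(\mu,\nu)^2 .
\end{gather*}
\end{enumerate}

\begin{thm}\label{T2}
Under {\bf(B)}, inequalities \eqref{CE} and \eqref{LH} hold for some $c>0$.
\end{thm}

\begin{proof}
Fix $t$. For $s\le t$, define the following functions of $\omega^0$:
\[
\eta_s=\int_0^s\tilde\sigma_r(\mu_r)\dd B_r,\qquad
h_s=\int_s^t\big(\tilde\sigma_r(\nu_r)-\tilde\sigma_r(\mu_r)\big)\dd B_r .
\]
Since {\bf(B)} implies {\bf(H)}, It\^o's isometry and \eqref{ST} give
\begin{equation}\label{HH}
\E|h_s|^2\le C(t-s)\W_2(\mu_0,\nu_0)^2 .
\end{equation}
Freeze $\omega^0$, so that $\eta,h,\mu,\nu$ are deterministic continuous paths.
On $\Omega^1$, the process $X-\eta$ solves the equation with the $2K$-monotone
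coefficients
\begin{equation}\label{FF}
F(x,\dd s)=b_s(x+\eta_s,\mu_s)\dd s+\sigma_s(x+\eta_s)\dd W_s .
\end{equation}
Take $V=Y+h-\eta$. Then $V_0=Y_0+h_0$, $V_t=Y_t-\eta_t$, and
$\dd V_s=b_s(Y_s,\nu_s)\dd s+\sigma_s(Y_s)\dd W_s$. So Lemma \ref{KEY} applies
on $\Omega^1$, with no $B$ and with
\[
p_s=b_s(Y_s,\nu_s)-b_s(Y_s+h_s,\mu_s),\qquad q_s=\sigma_s(Y_s)-\sigma_s(Y_s+h_s).
\]
Translating both laws by $\eta_t$ leaves their relative entropy unchanged.
Hence, $\PP^0$-a.s.,
\begin{align*}
\Ent(\nu_t|\mu_t)\le{}&\frac Ct\big(\W_2(\mu_0,\nu_0)^2+|h_0|^2\big)\\
&+C\int_0^t\Big(\W_2(\mu_s,\nu_s)^2+|h_s|^2+\frac{|h_s|^2}{t-s}\Big)\dd s .
\end{align*}
Taking expectations and using \eqref{ST} and \eqref{HH}, we obtain \eqref{CE}.
\end{proof}

\begin{rem}
In \cite[Theorems 2.1 and 2.2]{H} the time factor is
$\kappa/(1-\e^{-\kappa t})$ plus a nonnegative term, with $\kappa=3K+\tilde K$
and $\kappa=4K$ respectively, and $c$ depends on $T$ as it does here. Since
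$1/t\le\kappa/(1-\e^{-\kappa t})$, Theorems \ref{T1} and \ref{T2} contain those
results in full. They give slightly more. The upper bound
$\sigma\sigma^*\le\lambda^{-1}$ is not assumed, and the conditional estimate
\eqref{CE}, stated in \cite{H} for Case 2, also holds in Case 1.
\end{rem}

\subsection{Conditional propagation of chaos}

Let $\tilde\sigma_t$ depend on time only. Let $W^1,\dots,W^N$ be independent
Brownian motions on $\Omega^1$, and let $X^i$ solve \eqref{E0} with noise
$(W^i,B)$, from i.i.d.\ initial values of law $\mu_0\in\Pt$. By (F1), the
$X^i_t$ are i.i.d.\ given $B$, with law $\mu_t$. The particle system is
\[
\dd X_t^{i,N}=b_t(X_t^{i,N},\hat\mu_t^N)\dd t+\sigma_t(X_t^{i,N},\hat\mu_t^N)\dd W_t^i
+\tilde\sigma_t\dd B_t,\qquad \hat\mu_t^N=\frac1N\sum_{j=1}^N\delta_{X_t^{j,N}},
\]
with an exchangeable initial law. Let $\rho_t^k$ be the conditional law of
$(X_t^{i,N})_{i\le k}$ given $\F_t^B$, and set
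\[
w_N=\frac1N\W_2(\rho_0^N,\mu_0^{\otimes N})^2,\qquad
\varepsilon_N=\sup_{t\le T}\E\,\W_2\Big(\frac1N\sum_{i=1}^N\delta_{X_t^i},\mu_t\Big)^2 .
\]

\begin{thm}\label{T3}
Suppose that
\[
|b_t(x,\mu)-b_t(y,\nu)|+\|\sigma_t(x,\mu)-\sigma_t(y,\nu)\|
\le K\big(|x-y|+\W_2(\mu,\nu)\big).
\]
Then the following hold for $1\le k\le N$ and $t\in(0,T]$.
\begin{enumerate}
\item[\rm(1)] $\E\,\W_2(\hat\mu_t^N,\mu_t)^2
+k^{-1}\E\,\W_2(\rho_t^k,\mu_t^{\otimes k})^2\le C(w_N+\varepsilon_N)$.
\item[\rm(2)] If $\sigma_t(x,\mu)=\sigma_t(x)$ and $\sigma\sigma^*\ge\lambda>0$,
then
\[
\E\,\Ent(\rho_t^k|\mu_t^{\otimes k})\le Ck\Big(\frac{w_N}t+\varepsilon_N\Big).
\]
\end{enumerate}
\end{thm}

\begin{proof}
The particle system has Lipschitz coefficients. By (F1), $\rho_t^N$ is
exchangeable, and the quantities in the statement depend on the two initial
vectors only through their laws. We couple these vectors optimally.

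(1) This is the synchronous coupling argument of \cite{Sz}. Put
$D_s=\frac1N\sum_i\E|X_s^{i,N}-X_s^i|^2$. The triangle inequality gives
$\E\W_2(\hat\mu_s^N,\mu_s)^2\le2D_s+2\varepsilon_N$. It\^o's formula then gives
$D_s\le w_N+C\int_0^s(D_r+\varepsilon_N)\dd r$, so $D_s\le C(w_N+\varepsilon_N)$.
Finally, choose $k$ distinct indices uniformly at random and take the
corresponding coordinates of both systems. Given $B$, this couples $\rho_t^k$
with $\mu_t^{\otimes k}$, and the expected cost is $kD_t$.

(2) Put $\eta_s=\int_0^s\tilde\sigma_r\dd B_r$ and freeze $\omega^0$. On
$(\R^d)^N$, let the $i$-th component of $F$ be \eqref{FF}, evaluated at $x^i$
and driven by $W^i$. This $F$ is $(K+K^2)$-monotone for every $N$. Apply Lemma
\ref{KEY} to the solution $(X^i-\eta)_{i\le N}$ and to
$V=(X^{i,N}-\eta)_{i\le N}$. Here
$p_s^i=b_s(X_s^{i,N},\hat\mu_s^N)-b_s(X_s^{i,N},\mu_s)$ and $q=0$. Averaging
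over $\omega^0$ and using (1), we get
\[
\E\,\Ent(\rho_t^N|\mu_t^{\otimes N})
\le CN\bigg\{\frac{w_N}t+\int_0^t\E\,\W_2(\hat\mu_s^N,\mu_s)^2\dd s\bigg\}
\le CN\Big(\frac{w_N}t+\varepsilon_N\Big).
\]
In \eqref{DV}, take a test function of $k$ coordinates and sum it over
$\lfloor N/k\rfloor$ disjoint blocks. By exchangeability,
$\lfloor N/k\rfloor\Ent(\rho_t^k|\mu_t^{\otimes k})\le\Ent(\rho_t^N|\mu_t^{\otimes N})$.
Since $\lfloor N/k\rfloor\ge N/(2k)$, the claim follows.
\end{proof}

\begin{rem}
The explicit rate in \cite[Theorem 2.3]{H}, for $\mu_0$ with a finite moment of
order greater than $2$, is the bound on $\varepsilon_N$ given by Fournier and
Guillin \cite[Theorem 1]{FG} with $\omega^0$ frozen. That bound, or any other
bound on $\varepsilon_N$, can be inserted in Theorem \ref{T3}.
\end{rem}

\end{document}
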